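\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bs}{B^s_\tau}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Nonnested spline approximation]
{Nonlinear nonnested spline approximation in every dimension, degree and smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear approximation in $L^p$, $0<p<\infty$, from $C^r$ piecewise polynomials of degree $<k$ on free, nonnested, shape regular partitions in $\R^d$, for all $d\ge2$, $k\ge1$ and $-1\le r\le k-2$. For rates below $(r+1+1/p)/(d-1)$ the approximation spaces are interpolation spaces between $L^p$ and a Besov space. At this rate the characterization fails, and above it the approximation spaces are not linear. Lind and Petrushev obtained the characterization for $d=2$, $k\le2$, $r=k-2$. Our results include the Jackson estimate for splines of maximum smoothness and arbitrary degree, which they left open.
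\end{abstract}

\maketitle

\section{Introduction}

On the real line, the rates of approximation from splines with free knots are described by Besov spaces. The proof uses the fact that the difference of two splines is a spline of comparable complexity. In several variables this is false unless the partitions come from a fixed hierarchy, since two well shaped partitions may overlap in arbitrarily thin pieces. In this article we characterize the rates of approximation without any hierarchy, and we find the exact range of rates in which this characterization holds.

\subsection*{Setting and approximation tool}
Let $\Omega$ be $\R^d$ or a compact polyhedral Lipschitz domain in $\R^d$, $d\ge2$. Fix $0<p<\infty$, $k\ge1$ and $-1\le r\le k-2$. We approximate from the set $\cS(n)$ of $C^r$ piecewise polynomials of degree $<k$ on at most $n$ shape regular cells; $r=-1$ means that no continuity is required. The cells may be convex polytopes, the rings of \cite{LP}, or more general sets, see \S\ref{sec:setting}. Put $\sigma_n(f):=\inf_{S\in\cS(n)}\|f-S\|_p$. The approximation space $A^\alpha_q$, $\alpha>0$, $0<q\le\infty$, consists of all $f\in L^p(\Omega)$ for which
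\[
\|f\|_{A^\alpha_q}:=\|f\|_p+\Big(\sum_{n\ge1}\frac1n\big[n^\alpha\sigma_n(f)\big]^q\Big)^{1/q}<\infty,
\]
with a supremum if $q=\infty$. We compare it with the Besov spaces $\Bs=B^{s,k}_{\tau\tau}$, where $1/\tau=s/d+1/p$, and we write $\lambda:=\min\{\tau,1\}$.

\subsection*{Motivation}
Our starting point is the work of Lind and Petrushev \cite{LP}. For $d=2$, maximum smoothness $r=k-2$, and $s/2<k-1+1/p$, their main theorem is the Bernstein type estimate
\begin{equation}\label{LP}
|S_1|_{\Bs}^\lambda\le|S_2|_{\Bs}^\lambda+cn^{\lambda s/d}\|S_1-S_2\|_p^\lambda,\qquad S_1,S_2\in\cS(n),
\end{equation}
from which they derive an inverse estimate. They show that \eqref{LP} fails for discontinuous piecewise linear functions. The matching Jackson estimate was available only for $k\le2$, and they pose the case $k>2$ as an open problem. Thus the approximation spaces were identified for piecewise constants and for continuous piecewise linear functions in the plane. We are not aware of later progress on the remaining cases.

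We treat all $d$, $k$ and $r$. The critical exponents are
\begin{equation}\label{crit}
\alpha_*:=\frac{r+1+1/p}{d-1},\qquad \frac1{\tau_*}:=\alpha_*+\frac1p=\frac{r+1+d/p}{d-1}.
\end{equation}
First, we prove the Jackson estimate
\[
\sigma_n(f)\le cn^{-s/d}|f|_{\Bs},\qquad n\ge n_0,
\]
for every $s>0$. It is realized by splines of maximum smoothness on convex cells. The bounds on the shape of the cells must be wide enough in terms of $k$ and $\Omega$; a condition of this kind cannot be avoided (Remark~\ref{rem:const}).

Second, for $s/d<\alpha_*$ and every $\eps>0$ we prove
\begin{equation}\label{B-intro}
|S|_{\Bs}^\lambda\le(1+\eps)|g|_{\Bs}^\lambda+c_\eps n^{\lambda s/d}\|S-g\|_p^\lambda,\qquad S\in\cS(n),\ g\in\Bs.
\end{equation}
Here $g$ need not be a spline. We do not reprove that $\eps=0$ is allowed in the case covered by \eqref{LP}. In general it is not allowed: we show that \eqref{LP} fails in every dimension $d\ge3$, even for piecewise constants with $n=1$.

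Third, for $s/d<\alpha_*$ we determine the $K$-functional of the pair $(L^p,\Bs)$:
\begin{equation}\label{K-intro}
K(f,n^{-s/d})\sim\Phi_n(f):=n^{-s/d}\Big(\|f\|_p^\tau+\sum_{\nu=1}^n\frac1\nu\big[\nu^{s/d}\sigma_\nu(f)\big]^\tau\Big)^{1/\tau}.
\end{equation}
The upper bound implies the inverse estimate of \cite{LP}, which has $\lambda$ in place of $\tau$. It follows that
\begin{equation}\label{char}
A^\alpha_q=(L^p,\Bs)_{d\alpha/s,\,q},\qquad 0<\alpha<s/d,\quad 0<q\le\infty.
\end{equation}

Finally, the range is exact. The identity \eqref{char} is false for every $\alpha\ge\alpha_*$, and for $\alpha>\alpha_*$ the set $A^\alpha_q$ is not closed under addition.

The idea of comparing two seminorms, instead of estimating the seminorm of a difference, is due to \cite{LP}. Our proofs are different, and they never superimpose two partitions. We show that all but a small fraction of the Besov seminorm of a single spline is carried by $O(n)$ dyadic cubes. For the Jackson estimate we use box splines with a large prime dilation factor.

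\smallskip\noindent
{\em Useful notation.}
$\Pi_k$ is the space of polynomials of degree $<k$. We write $|G|$ for the measure of a set $G$, $G^\circ$ for its interior and $\ONE_G$ for its indicator. Balls $B(x,\rho)$ and cubes are closed. A cube $Q$ has side $\ell(Q)$, and $aQ$ is the concentric cube of side $a\ell(Q)$. Constants $c>0$ may change from line to line. They depend on the fixed exponents, on $\Omega$, and on the structural constants of \S\ref{sec:setting}. The relation $a\sim b$ means $c^{-1}a\le b\le ca$.

\section{Background}

\subsection{Besov spaces}
Throughout, either $\Omega=\R^d$, or $\Omega$ is the closure of a bounded Lipschitz domain and is a finite union of simplices with disjoint interiors. We call the latter the \emph{compact case}. In the plane, the Lipschitz condition excludes the polygons with a self-touching boundary that are formally admitted in \cite{LP}.

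Let $\Delta_h^kf(x)$ be the $k$th difference of $f$ if $[x,x+kh]\subset\Omega$, and zero otherwise. Put $\omega_k(f,t)_\tau:=\sup_{|h|\le t}\|\Delta^k_hf\|_{L^\tau(\Omega)}$. For $s>0$ and $1/\tau=s/d+1/p$, the space $\Bs$ consists of all $f\in L^p(\Omega)$ with
\[
|f|_{\Bs}:=\Big(\int_0^\infty t^{-s\tau-1}\omega_k(f,t)_\tau^\tau\,dt\Big)^{1/\tau}<\infty.
\]
The order $k$ is always that of the splines, and we do not assume $s<k$. We set
\[
\|f\|_{\Bs}:=\|f\|_p+|f|_{\Bs},\qquad K(f,t):=\inf_{g\in\Bs}\big(\|f-g\|_p+t\|g\|_{\Bs}\big).
\]

\subsection{Local polynomial approximation}
Let $E(f,G):=\inf_{P\in\Pi_k}\|f-P\|_{L^\tau(G)}$. We use two classical facts. The first follows from the Remez inequality of \cite{BG}: if $U$ is a ball or a cube, $G\subset U$, $|G|\ge\theta|U|$ and $0<q<\infty$, then
\begin{equation}\label{Remez}
\|P\|_{L^\infty(U)}\le c(\theta,q)|U|^{-1/q}\|P\|_{L^q(G)},\qquad P\in\Pi_k.
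\end{equation}
The second is Whitney's theorem with the averaged modulus, valid for all $\tau>0$ (see \cite{DPo,DS} for cubes, and make a linear change of variables). If $G\subset\Omega$ is a rectangular box with comparable sides, then
\begin{equation}\label{Whitney}
E(f,G)^\tau\le\frac c{|G|}\int_{|h|\le\diam G}\int_G|\Delta_h^kf(y)|^\tau\,dy\,dh.
\end{equation}

The Lipschitz condition enters through the following property. There are $c_\star\ge1$ and $\rho_0>0$ ($\rho_0=\infty$ if $\Omega=\R^d$) such that for $x\in\Omega$ and $0<\rho<\rho_0$ one can find a box $G\subset B(x,c_\star\rho)$ and a ball $V$ of radius $\rho$ with
\begin{equation}\label{cone}
(y,z]\subset\Omega^\circ,\qquad y+ih\in G
\end{equation}
for all $y\in\Omega\cap B(x,\rho)$, $z\in G$, $h\in V$ and $1\le i\le k$. Indeed, use coordinates centered at $x$ in which $\Omega$ locally lies above a Lipschitz graph, or any coordinates if $x$ is far from $\partial\Omega$. For large $a$, take $V=B((0,\dots,0,a\rho),\rho)$ and
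\[
G=[-(k+1)\rho,(k+1)\rho]^{d-1}\times[(a-2)\rho,(ka+k+1)\rho].
\]
In particular, $|\Omega\cap B(x,\rho)|\ge c\rho^d$ for $\rho<\rho_0$.

\begin{lem}\label{lem:W}
Let $0<\rho<\rho_0$, and let $\{x_i\}\subset\Omega$ be a family with at most $N$ members in any ball of radius $\rho$. Then
\[
\sum_iE\big(f,\Omega\cap B(x_i,\rho)\big)^\tau\le cN\omega_k(f,2c_\star\rho)_\tau^\tau .
\]
\end{lem}

\begin{proof}
Take $G$ and $V$ for $x=x_i$, and let $P$ be a best approximation to $f$ on $G$. For $y\in\Omega\cap B(x,\rho)$ and $h\in V$, \eqref{cone} gives
\[
|(f-P)(y)|^\tau\le c|\Delta_h^kf(y)|^\tau+c\sum_{j=1}^k|(f-P)(y+jh)|^\tau,
\]
and all the points $y+jh$ lie in $G$. Integrate in $y$, average over $h\in V$, and use \eqref{Whitney}. This yields
\[
E\big(f,\Omega\cap B(x,\rho)\big)^\tau\le c\rho^{-d}\int_{|h|\le2c_\star\rho}\int_{\Omega\cap B(x,c_\star\rho)}|\Delta_h^kf(y)|^\tau\,dy\,dh.
\]
It remains to sum over $i$.
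\end{proof}

Let $\cD_j$ be the set of dyadic cubes of side $2^{-j}$ that meet $\Omega$. If $\Omega=\R^d$, let $\cD:=\bigcup_{j\in\Z}\cD_j$. In the compact case let $\cD:=\bigcup_{j\ge j_0}\cD_j$, where $2\sqrt d\,2^{-j_0}<\rho_0$. For $Q\in\cD$ fix a point $x_Q\in Q\cap\Omega$ and put
\[
Q^*:=3Q\cap\Omega,\qquad e_Q(f):=\ell(Q)^{-s}E(f,Q^*).
\]
Then $|Q^*|\sim|Q|$, $Q^*\subset B(x_Q,2\sqrt d\,\ell(Q))$, and $e_Q(f+g)\le c(e_Q(f)+e_Q(g))$. We denote by $(e^*_\nu(f))_{\nu\ge1}$ the decreasing rearrangement of $e(f):=(e_Q(f))_{Q\in\cD}$.

\begin{lem}\label{lem:e}
For $f\in L^p(\Omega)$ we have
\begin{gather}
\|e(f)\|_{\ell^\tau}\le c|f|_{\Bs},\qquad |f|_{\Bs}\le c\big(\|e(f)\|_{\ell^\tau}+\|f\|_p\big),\label{equiv}\\
e^*_\nu(f)\le c\nu^{-1/p}\|f\|_p.\label{weak}
\end{gather}
Consequently, for $0<\eta<p$ and every finite set $\Lambda\subset\cD$,
\begin{equation}\label{finite}
\|e(f)\|_{\ell^\eta(\Lambda)}\le c(\#\Lambda)^{1/\eta-1/p}\|f\|_p.
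\end{equation}
\end{lem}

\begin{proof}
The first inequality in \eqref{equiv} follows by applying Lemma~\ref{lem:W} on each level. For the second, note that
\begin{equation}\label{diff}
\int_{Q\cap\Omega}|\Delta_h^kf|^\tau\le cE(f,Q^*)^\tau,\qquad |h|\le\ell(Q)/k.
\end{equation}
Hence $\omega_k(f,2^{-j}/k)_\tau^\tau\le c\sum_{Q\in\cD_j}E(f,Q^*)^\tau$. In the compact case use also $\omega_k(f,t)_\tau\le c\|f\|_p$ for $t>2^{-j_0}/k$.

Extend $f$ by zero and let $F^\tau$ be the Hardy--Littlewood maximal function of $|f|^\tau$. Since $\tau<p$, we have $\|F\|_p\le c\|f\|_p$. Also $e_Q(f)\le c|Q|^{1/p}F(x)$ for $x\in Q$. Summing a geometric series, we get
\[
\#\{Q:e_Q(f)>t\}=\int_{\R^d}\sum_{Q\ni x,\ e_Q(f)>t}|Q|^{-1}\,dx\le ct^{-p}\|F\|_p^p.
\]
This is \eqref{weak}, and \eqref{finite} follows.
\end{proof}

\subsection{Univariate and nested spline approximation}
The univariate characterization is due to Petrushev \cite{P}; it has no critical rate. In several variables, dyadic rings appear in \cite{CDPX}. Splines on nested, possibly anisotropic, triangulations are treated in \cite{KP,DP}. Direct and inverse theorems for finite elements generated by a fixed refinement rule are proved in \cite{BDDP,GM,Ga}. The multivariate inverse theorems in these papers rely on nestedness. Theorem~\ref{thm:inverse} below applies, in particular, to finite elements on arbitrary shape regular meshes.

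For $n$-term approximation from the dilates and shifts of one function, Jackson estimates go back to \cite{DJP}; redundant systems are considered in \cite{BN}. We follow the usual scheme of these proofs. As explained in \cite[\S4.2]{LP}, the results of \cite{DP} do not give the Jackson estimate for splines of maximum smoothness, because they require stable bases.

\section{Nonlinear approximation from nonnested splines}

\subsection{Setting}\label{sec:setting}
We introduce a large class of splines for the inverse estimates and a small class for the direct estimate.

\begin{defn}
Fix $0<\kappa<1$. A closed set $R\subset\R^d$ with $0<\diam R\le\infty$ is a \emph{cell} if

(a) $|R\cap B(x,\rho)|\ge\kappa\rho^d$ for all $x\in R$ and all finite $\rho\le\diam R$;

(b) for all $x\in\R^d$ and $0<\delta\le\rho$, the set $\partial R\cap B(x,\rho)$ can be covered by $\kappa^{-1}(\rho/\delta)^{d-1}$ balls of radius $\delta$.
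\end{defn}

The boundary of a cell has measure zero, so by (a) a cell is the closure of its interior. We take $\kappa$ so small that $\Omega$ is a cell.

Let $\Sigma(n)$ be the set of all $S\in C^r(\Omega)$ with the following property. The set $\Omega$ is a union of at most $n$ cells $R$ with disjoint interiors, $S=P_R\in\Pi_k$ on $R^\circ$, and $P_R=0$ if $R$ is unbounded.

A convex body has \emph{eccentricity} at most $c_0$ if it contains a ball of some radius $\rho$ and is contained in a ball of radius $c_0\rho$. Call a convex polytope \emph{regular} if it has at most $N_0$ facets and eccentricity at most $c_0$. Let $\cC(n,k,r)$ be the set of all functions
\[
S=\sum_{i=1}^mP_i\ONE_{R_i}\in C^r(\Omega),\qquad m\le n,\quad P_i\in\Pi_k,
\]
where the $R_i$ are regular polytopes with disjoint interiors. Their union is required to be $\Omega$ in the compact case, and a regular polytope if $\Omega=\R^d$. The polytopes need not meet face to face. We fix $N_0$ and $c_0$, depending only on $d$, $k$ and $\Omega$, so large that Lemma~\ref{lem:part} below holds for each of the orders $1,\dots,k$.

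\begin{defn}
A family $(\cS(n))_{n\ge1}$ is \emph{regular} if $0\in\cS(n)\subset\cS(n+1)$ and $\cS(n)\subset\Sigma(N_1n)$ for some $\kappa$ and $N_1$ independent of $n$. It is \emph{rich} if, in addition, $\cC(n,k,r)\subset\cS(n)$ for all $n$.
\end{defn}

For small $\kappa$, regular polytopes and the closures of their complements are cells. So both $\cC(n,k,r)\cup\{0\}$ and $\Sigma(n)$ are rich families.

In \cite[Definition 3.1]{LP}, a \emph{ring} is a difference $Q_1\setminus Q_2$ of convex polygons $Q_2\subset Q_1$, possibly with $Q_2=\emptyset$. The polygons have at most $N_0'$ sides and eccentricity at most $c_0'$. Each edge of the ring must be a union of at most two segments, each of which is the base of an isosceles triangle in the ring with base angles $\beta\le\pi/3$. The splines of \cite{LP} live on at most $n$ rings whose union is $\Omega$, or is a ring if $\Omega=\R^2$. We adjoin the zero function to these classes.

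\begin{lem}\label{lem:rings}
The $C^r$ splines on rings form a regular family. This family is rich if $N_0'\ge N_0$, $c_0'\ge c_0$ and $\sin\beta\le1/(2c_0)$.
\end{lem}

\begin{proof}
The boundary of a ring consists of at most $6N_0'$ bases of triangles as above. So its closure has at most $6N_0'$ components. Each component $R$ satisfies (b). To check (a), let $x\in R$ and $\rho\le\diam R$. Since $R$ is connected, every circle $\partial B(x,t)$, $0<t<\rho/2$, either lies in $R$ or meets $\partial R$. If the first alternative holds for a set of $t$ of measure at least $\rho/4$, we are done. Otherwise $\partial R\cap B(x,\rho/2)$ has length at least $\rho/4$. It then contains a segment of length $\rho/(24N_0')$ lying in one of the bases. The isosceles triangle with base angles $\beta$ over this segment lies in $R\cap B(x,\rho)$, which gives (a). If $\Omega=\R^2$ and the union of the rings is $Q_1\setminus Q_2$, add the cells $Q_2$ and $\overline{\R^2\setminus Q_1}$.

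In a regular polygon, the triangle spanned by an edge and the center of a largest inscribed disc has base angles with sines at least $1/(2c_0)$. Hence the polygon is a ring under the stated conditions.
\end{proof}

\begin{rem}\label{rem:const}
A Jackson estimate requires a restriction of this kind. Let $S\ne0$ be a $C^{k-2}$ spline on rings in $\R^2$, and consider a vertex of the convex hull of its support. The jumps of $S$ across the rays issuing from this vertex are multiples of the $(k-1)$st powers of pairwise nonproportional linear forms, and their sum is zero. Hence at least $k+1$ rays carry a jump, and some ring has an angle less than $\pi/k$. For $\beta\ge\pi/k$ the class therefore reduces to $\{0\}$.
\end{rem}

\subsection{Direct and inverse estimates}
We now state the results. The Jackson estimate is proved in \S\ref{sec:Jackson}.

\begin{thm}\label{thm:Jackson}
Let $(\cS(n))$ be rich and let $s>0$. There is $n_0$ such that for all $f\in\Bs$
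\[
\sup_{n\ge n_0}n^{s/d}\sigma_n(f)+\Big(\sum_{n\ge n_0}\frac1n\big[n^{s/d}\sigma_n(f)\big]^\tau\Big)^{1/\tau}\le c|f|_{\Bs}.
\]
\end{thm}

By Lemma~\ref{lem:rings}, the case $d=2$, $r=k-2$ answers the question in \cite{LP}. The next theorem is our Bernstein estimate.

\begin{thm}\label{thm:Bernstein}
Let $0<s/d<\alpha_*$ and $\eps>0$. Then $\Sigma(n)\subset\Bs$, and \eqref{B-intro} holds for all $S\in\Sigma(n)$ and $g\in\Bs$, with $c_\eps$ independent of $n$, $S$ and $g$.
\end{thm}

By \cite[Example 4.4]{LP}, one cannot take $\eps=0$ when $d=k=2$ and $r=-1$. In higher dimensions, maximum smoothness does not help.

\begin{ex}\label{ex:cube}
Let $d\ge3$, $\Omega=\R^d$, $k=1$, $s/d<\alpha_*$ and $\tau\le1$. Let $R_1=[0,1]^d$. For small $w>0$, let $R_2$ be obtained from $R_1$ by removing the four prisms $|x_1-i|+|x_2-j|<w$, $i,j\in\{0,1\}$. Both are convex polytopes of bounded eccentricity. We show that \eqref{LP} fails for $S_i=\ONE_{R_i}$.

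For a unit vector $\nu$, let $\ell_i(y)$ be the length of the chord $R_i\cap(y+\R\nu)$. Then
\[
F_i(t,\nu):=\|\Delta^1_{t\nu}S_i\|_\tau^\tau=2\int_{\nu^\perp}\min\{t,\ell_i(y)\}\,dy.
\]
Hence $\omega_1(S_i,t)_\tau^\tau=\max_\nu F_i(t,\nu)$ and $0\le F_1-F_2\le2|R_1\setminus R_2|=4w^2$. Let $w\le t\le2w$, and let $\nu$ maximize $F_2(t,\cdot)$. Since $F_1(t,\nu)=2t\sum_j|\nu_j|+O(t^2)$, we have $\sum_j|\nu_j|\ge\sqrt d-O(w)$. So $|\nu_1|,|\nu_2|\ge1/(2\sqrt d)$ for small $w$. By symmetry we may assume that $\nu_1>0>\nu_2$.

The function $|\nu_2|x_1+\nu_1x_2$ is constant on lines of direction $\nu$. If such a line meets $D:=\{x\in R_1:x_1+x_2\le w/(4d)\}$, then $x_1+x_2\le w/(2\sqrt d)$ on its chord in $R_1$. This chord therefore misses $R_2$ and has length at most $w\le t$. Thus $F_1(t,\nu)-F_2(t,\nu)\ge2|D|=cw^2$. Integrating over $w\le t\le 2w$, and using $F_1\ge F_2$ for all other $t$, we obtain
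\[
|S_1|_{\Bs}^\tau-|S_2|_{\Bs}^\tau\ge cw^{2-s\tau},\qquad\text{while}\qquad\|S_1-S_2\|_p^\tau=cw^{2-2s\tau/d}.
\]
Since $d>2$, the ratio is unbounded as $w\to0$.
\end{ex}

The inverse estimate does not require richness. Recall that $\Phi_n$ is defined in \eqref{K-intro}.

\begin{thm}\label{thm:inverse}
Let $(\cS(n))$ be regular and let $0<s/d<\alpha_*$. Then for $f\in L^p(\Omega)$
\[
\|f\|_{\Bs}\le c\|f\|_{A^{s/d}_\tau}\qquad\text{and}\qquad K(f,n^{-s/d})\le c\,\Phi_n(f),\quad n\ge1.
\]
\end{thm}

Together, the direct and inverse estimates give the characterization.

\begin{thm}\label{thm:char}
Let $(\cS(n))$ be rich and let $0<s/d<\alpha_*$. Then $A^{s/d}_\tau=\Bs$, and \eqref{K-intro} and \eqref{char} hold. The identities hold with equivalent quasi-norms.
\end{thm}

\begin{proof}
Since $\sigma_n(f)\le\|f\|_p$, Theorems~\ref{thm:Jackson} and~\ref{thm:inverse} give $A^{s/d}_\tau=\Bs$. For $g\in\Bs$ we have $\sigma_\nu(f)\le c(\|f-g\|_p+\sigma_\nu(g))$, and hence
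\[
\Phi_n(f)\le c\big(\|f-g\|_p+n^{-s/d}\|g\|_{A^{s/d}_\tau}\big)\le c\big(\|f-g\|_p+n^{-s/d}\|g\|_{\Bs}\big).
\]
This and Theorem~\ref{thm:inverse} prove \eqref{K-intro}. For $\alpha<s/d$, the discrete Hardy inequality \cite[Chapter 2]{DL} gives
\[
\big\|(2^{m\alpha}\Phi_{2^m}(f))_{m\ge0}\big\|_{\ell^q}\sim\|f\|_{A^\alpha_q}.
\]
By \eqref{K-intro}, the left side is equivalent to the quasi-norm of $(L^p,\Bs)_{d\alpha/s,q}$.
\end{proof}

In particular, for rates below $\alpha_*$, convex cells are as efficient as rings, and $C^{k-2}$ splines are as efficient as $C^r$ splines. The last theorem, proved in \S\ref{sec:sharp}, shows that the range cannot be extended.

\begin{thm}\label{thm:sharp}
Let $(\cS(n))$ be rich.

$(a)$ If $\alpha>\alpha_*$, or if $\alpha=\alpha_*$ and $q\ne\tau_*$, then $A^\alpha_q$ is not closed under addition.

$(b)$ If $s/d\ge\alpha_*$, then $\cS(n)\not\subset\Bs$ for large $n$.

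$(c)$ If $\alpha_*\le\alpha<s/d$ and $0<q\le\infty$, then $A^\alpha_q\ne(L^p,\Bs)_{d\alpha/s,q}$.
\end{thm}

We do not know whether the one remaining set, $A^{\alpha_*}_{\tau_*}$, is linear.

\subsection{Concentration of the local errors of a spline}
Theorems~\ref{thm:Bernstein} and~\ref{thm:inverse} both rest on the following proposition.

\begin{prop}\label{prop:conc}
Let $s>0$, $\tau_*<\eta<\infty$ and $\delta>0$. If $S\in\Sigma(n)$, then $e(S)\in\ell^\eta$, and there is a set $\Lambda\subset\cD$ with $\#\Lambda\le c_\delta n$ such that
\[
\sum_{Q\in\cD\setminus\Lambda}e_Q(S)^\eta\le\delta\sum_{Q\in\cD}e_Q(S)^\eta.
\]
\end{prop}

\begin{proof}
Write $e_Q:=e_Q(S)$. Let $L$ be a large integer; the constants $c$ below do not depend on $L$. Fix $I\in\cD$ and put $H:=\ell(I)$, $h:=2^{-L}H$. Let $\cD(I)$ be the set of cubes $Q\in\cD$ with $Q\subset I$ and $\ell(Q)=h$. For these cubes put $B_Q:=B(x_Q,2\sqrt d\,c_\star h)$. For large $L$ we have $Q^*\subset B_Q\subset\frac32I$.

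A cell of $S$ that meets $2I$ is called \emph{small} if its diameter is at most $H$, and \emph{large} otherwise. Let $Z$ be the union of the small cells, so that $Z\subset4I$. We call $I$ \emph{simple} if $Z=\emptyset$ or $\diam Z\le2^{-3L}H$, and \emph{exceptional} otherwise.

\smallskip\noindent
{\bf Estimates on a simple cube.}
Let $P$ be a best approximation to $S$ in $L^\tau(I^*)$, and put
\[
a:=H^{-d/\tau}E(S,I^*)=H^{-d/p}e_I.
\]
A large cell $R$ satisfies $|R\cap I^*|\ge\kappa(H/2)^d$. So there are at most $c$ large cells. By \eqref{Remez} and Markov's inequality, each of them satisfies
\begin{equation}\label{large}
\|\partial^\gamma(P_R-P)\|_{L^\infty(3I)}\le caH^{-|\gamma|},\qquad|\gamma|\le r+1.
\end{equation}
Let $Q\in\cD(I)$. There are two cases.

\smallskip
{\em Case 1: $B_Q\cap Z=\emptyset$.}
Only large cells meet $B_Q$. If $B_Q$ meets none of their boundaries, then it lies in one cell and $e_Q=0$. By property (b) of cells, at most $c2^{L(d-1)}$ cubes $Q$ remain. We claim that for these cubes
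\begin{equation}\label{case1}
e_Q\le c2^{-L(r+1+d/p)}e_I.
\end{equation}
If $r=-1$, this follows from the bound $|S-P|\le ca$ on $Q^*$.

Let $r\ge0$. Apply \eqref{cone} with $x=x_Q$ and $\rho=2\sqrt d\,h$. We get a point $z$ such that $[z,y)\subset\Omega^\circ\cap B_Q$ for every $y\in Q^*$. On such a segment, the $r$th derivative of $S-P$ along the segment is continuous. At each point it coincides with the same derivative of one of the finitely many polynomials $P_R-P$, because every cell is the closure of its interior. It is therefore piecewise polynomial, and by \eqref{large} it is Lipschitz with constant $caH^{-r-1}$. Hence $S-P$ differs on $Q^*$ from its Taylor polynomial of degree $r$ at $z$ by at most $ca(h/H)^{r+1}$. This gives \eqref{case1}.

\smallskip
{\em Case 2: $B_Q\cap Z\ne\emptyset$.}
Since $\diam Z\le h$, there are at most $c$ such cubes $Q$. If there are any, choose $J=J(I)\in\cD$ with $\ell(J)=2^{-2L}H$ that meets $Z\cap\frac32I$. For large $L$ we have $Z\subset J^*\subset2I$ and $|J^*\setminus Z|\ge c|J|$. By \eqref{large}, $|S-P|\le ca$ almost everywhere on $(Q^*\cup J^*)\setminus Z$. If $P_J$ is a best approximation to $S$ in $L^\tau(J^*)$, then \eqref{Remez} gives
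\[
\|P_J-P\|_{L^\tau(J^*)}\le c\|P_J-P\|_{L^\tau(J^*\setminus Z)}\le c\big(E(S,J^*)+a|J|^{1/\tau}\big).
\]
So $\|S-P\|_{L^\tau(Z)}$ obeys the same bound, and
\[
E(S,Q^*)\le\|S-P\|_{L^\tau(Q^*)}\le c\big(ah^{d/\tau}+E(S,J^*)\big).
\]
In other words,
\begin{equation}\label{case2}
e_Q\le c\big(2^{-Ld/p}e_I+2^{-Ls}e_J\big).
\end{equation}

Put $\mu:=\min\{\eta(r+1+d/p)-(d-1),\ \eta d/p,\ \eta s\}$. It is positive because $\eta>\tau_*$. By \eqref{case1} and \eqref{case2}, every simple cube $I$ satisfies
\begin{equation}\label{simple}
\sum_{Q\in\cD(I)}e_Q^\eta\le c2^{-L\mu}\big(e_I^\eta+e_{J(I)}^\eta\big),
\end{equation}
where the last term is omitted if Case 2 does not occur. A given cube equals $J(I)$ for at most $c$ cubes $I$.

\smallskip\noindent
{\bf Summability.}
The function $S$ is bounded and compactly supported, so each sum $T_j:=\sum_{Q\in\cD_j}e_Q^\eta$ is finite. Once $2^{-j}$ is less than the diameter of every cell, $Z=\emptyset$ for all $I\in\cD_j$. Then \eqref{simple} gives $T_{j+L}\le T_j/2$, provided $L$ is large. If $\Omega=\R^d$, we also have $T_j\le c(2^{js}\|S\|_\tau)^\eta$ as $j\to-\infty$. Thus $e(S)\in\ell^\eta$.

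\smallskip\noindent
{\bf Counting the exceptional cubes.}
From each bounded cell take two points that realize its diameter, and let $X$ be the set of all these points. Then $\#X\le2n$. Put $\theta:=2^{-3L-4}$, and let $I$ be exceptional. Then $X\cap4I$ contains points $x,y$ with $|x-y|>4\theta H$. This is clear if some small cell has diameter greater than $4\theta H$. Otherwise every point of $Z$ is within $4\theta H$ of $X\cap Z$, while $\diam Z>16\theta H$.

We use the farthest-point ordering of $X$, as in \cite{Go}. Choose $x_1$ arbitrarily and put $\rho_1:=\infty$. Let $x_i$ be a point of $X$ farthest from $\{x_1,\dots,x_{i-1}\}$, and let $\rho_i$ be its distance from this set. The numbers $\rho_i$ are nonincreasing, and every point of $X$ is within $\theta H$ of $\{x_i:\rho_i>\theta H\}$. Choose points of this set within $\theta H$ of $x$ and of $y$. They are distinct, say $x_{i'}$ and $x_i$ with $i'<i$. Hence
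\[
x_i\in5I,\qquad\theta\,\ell(I)<\rho_i\le|x_i-x_{i'}|\le(4\sqrt d+1)\ell(I).
\]
For a fixed $i$, at most $cL$ dyadic cubes satisfy these conditions. So there are at most $cLn$ exceptional cubes.

\smallskip
Let $\Lambda$ be the union of the sets $\cD(I)$ over all exceptional $I$. In the compact case add the cubes of the first $L$ levels. Then $\#\Lambda\le cL2^{Ld}n$. Summing \eqref{simple} over the simple cubes, we get
\[
\sum_{Q\notin\Lambda}e_Q^\eta\le c2^{-L\mu}\sum_Qe_Q^\eta.
\]
It remains to choose $L$ with $c2^{-L\mu}\le\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Bernstein}}
The condition $s/d<\alpha_*$ means that $\tau>\tau_*$. Take $\Lambda$ from Proposition~\ref{prop:conc} with $\eta=\tau$ and a small $\delta$. By \eqref{equiv}, $S\in\Bs$.

We first remove the supremum from the modulus of smoothness. Let $\theta>1$. For $i\in\Z$ choose $h_i$ with $|h_i|\le\theta^i$ and $\|\Delta^k_{h_i}S\|_\tau\ge\theta^{-1}\omega_k(S,\theta^i)_\tau$. Put $h(t):=h_i$ for $\theta^i\le t<\theta^{i+1}$. For $W\subset\Omega\times(0,\infty)$ define
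\[
[f]_W:=\Big(\iint_W|\Delta^k_{h(t)}f(x)|^\tau t^{-s\tau-1}\,dx\,dt\Big)^{1/\tau}.
\]
Then $[\,\cdot\,]_W^\lambda$ is subadditive and $[f]_W\le|f|_{\Bs}$ for every $f$. Moreover,
\[
[S]_{\Omega\times(0,\infty)}\ge\theta^{-1-s}|S|_{\Bs}.
\]

Up to null sets, $\Omega\times(0,\infty)$ is the disjoint union of the sets
\[
W_Q:=(Q\cap\Omega)\times\big(\ell(Q)/(2k),\,\ell(Q)/k\big],\qquad Q\in\cD,
\]
and, in the compact case, of $W_\infty:=\Omega\times(2^{-j_0}/k,\infty)$. We have $[f]_{W_Q}\le ce_Q(f)$ by \eqref{diff}, and $[f]_{W_\infty}\le c\|f\|_p$. Let $W$ be the union of the sets $W_Q$, $Q\in\Lambda$, together with $W_\infty$ in the compact case. Let $W'$ be its complement. By Proposition~\ref{prop:conc}, \eqref{equiv} and \eqref{finite},
\[
[S]_{W'}\le c\delta^{1/\tau}|S|_{\Bs},\qquad[S-g]_W\le c_\delta n^{s/d}\|S-g\|_p.
\]
Therefore
\begin{align*}
\theta^{-\lambda(1+s)}|S|_{\Bs}^\lambda&\le[g]_W^\lambda+[S-g]_W^\lambda+[S]_{W'}^\lambda\\
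&\le|g|_{\Bs}^\lambda+c_\delta n^{\lambda s/d}\|S-g\|_p^\lambda+c\delta^{\lambda/\tau}|S|_{\Bs}^\lambda.
\end{align*}
The constants do not depend on $\theta$. Let $\theta\to1$, choose $\delta$ with $1-c\delta^{\lambda/\tau}\ge(1+\eps)^{-1}$, and absorb the last term. \qed

\subsection{Proof of Theorem~\ref{thm:inverse}}
Put $\alpha:=s/d$. Fix $\eta$ with $\tau_*<\eta<\tau$, and put $\alpha':=1/\eta-1/p>\alpha$. Proposition~\ref{prop:conc} with $\delta=1/2$ and \eqref{finite} give
\begin{equation}\label{step}
\|e(S)\|_{\ell^\eta}\le c_1\big(\|e(S')\|_{\ell^\eta}+n^{\alpha'}\|S-S'\|_p\big),\qquad S,S'\in\cS(n).
\end{equation}
The factor $c_1$ may be large. We compensate for it by taking long steps: fix an integer $N\ge2$ with $c_1N^{\alpha-\alpha'}\le1/2$.

Let $f\in A^\alpha_\tau$. Put $S_{-1}:=0$, and choose $S_j\in\cS(N^j)$, $j\ge0$, so close to optimal that the numbers $u_j:=N^{j\alpha}\|f-S_j\|_p$, $j\ge-1$, satisfy $\|u\|_{\ell^\tau}\le c\|f\|_{A^\alpha_\tau}$. Let
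\[
v_j:=N^{j(\alpha-\alpha')}\|e(S_j)\|_{\ell^\eta}.
\]
Then $v_{-1}=0$, and \eqref{step} gives $v_j\le\frac12v_{j-1}+c(u_j+u_{j-1})$. Hence $\|v\|_{\ell^\tau}\le c\|u\|_{\ell^\tau}$. By \eqref{weak},
\begin{align*}
e^*_{2N^j}(f)&\le c\big(e^*_{N^j}(S_j)+e^*_{N^j}(f-S_j)\big)\\
&\le c\big(N^{-j/\eta}\|e(S_j)\|_{\ell^\eta}+N^{-j/p}\|f-S_j\|_p\big)=cN^{-j/\tau}(v_j+u_j).
\end{align*}
Also $e_1^*(f)\le c\|f\|_p$. Thus $\|e(f)\|_{\ell^\tau}\le c\|f\|_{A^\alpha_\tau}$, and the first assertion follows from \eqref{equiv}.

Now let $f\in L^p(\Omega)$ and $S\in\cS(n)$. We have $\sigma_\nu(S)=0$ for $\nu\ge n$, and $\sigma_\nu(S)\le c(\sigma_\nu(f)+\|f-S\|_p)$ for all $\nu$. The first assertion, applied to $S$, gives
\[
K(f,n^{-\alpha})\le\|f-S\|_p+cn^{-\alpha}\|S\|_{A^\alpha_\tau}\le c\big(\|f-S\|_p+\Phi_n(f)\big).
\]
Take the infimum over $S$ and note that $\sigma_n(f)\le c\,\Phi_n(f)$. \qed

\section{Jackson estimate for splines of maximum smoothness}\label{sec:Jackson}

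\subsection{Box splines with a prime dilation}
Let $N:=d+k-1$, let $b\ge N$ be a prime, and put
\[
\xi_i:=(1,i,\dots,i^{d-1})\in\Z^d,\qquad i=1,\dots,N.
\]
By Vandermonde's formula, any $d$ of these vectors are linearly independent, both over $\R$ and modulo $b$. The box spline $M$ is defined by
\[
\int_{\R^d}Mg=\int_{[0,1]^N}g\Big(\sum_it_i\xi_i\Big)\,dt,\qquad g\in C(\R^d).
\]
Let $W$ be a finite set containing a nonzero integer normal to each hyperplane spanned by $d-1$ of the $\xi_i$. At least $k$ of the directions must be removed before the rest fail to span $\R^d$. Therefore $M$ has the following standard properties \cite[Chapters I, III, VII]{BHR}; for $k=1$, identities hold almost everywhere.

(i) $M$ is nonnegative, bounded, compactly supported and of class $C^{k-2}$. It is a polynomial from $\Pi_k$ on each region cut out by the hyperplanes $w\cdot x=l$, where $w\in W$ and $l\in\Z$.

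(ii) The map $q\mapsto\sum_{m\in\Z^d}q(m)M(\cdot-m)$ is a bijection of $\Pi_k$.

(iii) $M=\sum_{m\in\Z^d}a_mM(b\,\cdot-m)$, where $a_m\ge0$ and
\[
\sum_ma_mz^m=b^{d-N}\prod_{i=1}^N\big(1+z^{\xi_i}+\dots+z^{(b-1)\xi_i}\big).
\]

Let $Y$ be an invertible matrix, to be chosen in \S\ref{sec:convex}. We call
\[
\varphi_{j,m}(x):=M(b^jYx-m),\qquad m\in\Z^d,
\]
the \emph{atoms} of level $j\in\Z$. By (iii), $\varphi_{j,m}=\sum_{m'}a_{m'-bm}\varphi_{j+1,m'}$. By (ii), every $P\in\Pi_k$ has a unique expansion $P=\sum_m\chi_{j,m}(P)\varphi_{j,m}$ in which $m\mapsto\chi_{j,m}(P)$ belongs to $\Pi_k$. The functionals $\chi_{j,m}$ are linear, and by translation and scaling
\begin{equation}\label{chi}
|\chi_{j,m}(P)|\le c\|P\|_{L^\infty(\supp\varphi_{j,m})}.
\end{equation}

The atoms of one level need not be linearly independent. The next lemma replaces independence, and it is the reason for our choice of $b$. Its proof is the standard argument with sum rules; see, e.g., \cite{CC}.

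\begin{lem}\label{lem:sum}
For all $P\in\Pi_k$ we have $\chi_{j+1,m'}(P)=\sum_ma_{m'-bm}\chi_{j,m}(P)$.
\end{lem}

\begin{proof}
The right side gives an expansion of $P$ on level $j+1$. By uniqueness, it suffices to show that $\tilde q(m'):=\sum_ma_{m'-bm}q(m)$ belongs to $\Pi_k$ whenever $q$ does. Let $\zeta$ be a primitive $b$th root of unity. Then
\[
\tilde q(m')=b^{-d}\sum_{l\in\{0,\dots,b-1\}^d}\zeta^{l\cdot m'}\sum_ma_m\zeta^{-l\cdot m}q\Big(\frac{m'-m}b\Big).
\]
If $l\ne0$, then $l\cdot\xi_i\equiv0\pmod b$ for at most $d-1$ indices $i$. Hence at least $k$ factors in (iii) vanish at $z=(\zeta^{-l_1},\dots,\zeta^{-l_d})$. It follows that $\sum_ma_m\zeta^{-l\cdot m}m^\gamma=0$ for $|\gamma|<k$. Only the term with $l=0$ remains, and it is a polynomial in $m'$ of degree $<k$.
\end{proof}

\subsection{Subdivision into convex polytopes}\label{sec:convex}
The hyperplanes $w\cdot Yx\in b^{-j}\Z$, $w\in W$, cut $\R^d$ into closed convex polytopes, which we call the \emph{tiles} of level $j$. These partitions are nested, and each atom of level $j$ is a polynomial on each tile of level $j$. The partition of level $0$ is periodic. So the tiles of level $j$ have diameter and inradius $\sim b^{-j}$.

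We shall remove the holes from an adaptive partition into tiles by oblique cuts. The use of additional cutting directions to keep convex regions well shaped is known from balanced aspect ratio trees \cite{DGK}.

Call two finite sets $U,V\subset\R^d$ \emph{transversal} if a linearly independent list from $U$ and a linearly independent list from $V$ are jointly independent whenever their total length is at most $d$. For given $U$ and $V$, almost every linear image of $V$ is transversal to $U$, because each of the relevant Gram determinants is a nonzero polynomial in the entries of the linear map.

In the compact case, let $U_\Omega$ be the set of facet normals of the simplices that form $\Omega$. If $\Omega=\R^d$, let it be the set of facet normals of one fixed simplex $\triangle_0$ with $0\in\triangle_0^\circ$. Choose $Y$ so that $Y^\top W$, the set of normals of the tiles, is transversal to $U_\Omega$. Then choose a simplex $T_0$ whose set of facet normals is transversal to $U_\Omega\cup Y^\top W$.

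\begin{lem}\label{lem:fat}
Let $C$ be a translate of a tile, and let $\triangle$ be a homothetic copy of one of the simplices defining $U_\Omega$. Let $H$ be an intersection of at most $d+1$ half-spaces, whose boundaries are parallel to distinct facets of $T_0$. If $R=C\cap\triangle\cap H$ has nonempty interior, then its eccentricity is at most $c$.
\end{lem}

\begin{proof}
Write the constraints defining $C$, $\triangle$ and $H$ as $\nu_i\cdot x\le t_i$, with unit vectors $\nu_i$ from a fixed finite set. Let $B(x_0,\rho)$ be a largest ball in $R$. Call a constraint active if $t_i=\nu_i\cdot x_0+\rho$. The origin lies in the convex hull of the active normals, since otherwise the ball could be moved and enlarged. Choose a minimal list $\nu_1,\dots,\nu_m$ of active normals with this property. Then $m\le d+1$, we have $\sum_i\mu_i\nu_i=0$ with all $\mu_i>0$, and every proper sublist is linearly independent.

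If $m=d+1$, then $\{x:\nu_i\cdot x\le1,\ 1\le i\le m\}$ is a bounded simplex from a fixed finite collection. Its dilate by $\rho$ contains $R-x_0$, so $\diam R\le c\rho$.

If $m\le d$, transversality forces all $m$ constraints to come from the same one of the sets $C$, $\triangle$, $H$. This set is $C$, because any $d$ facet normals of a simplex are independent. If $B(y,\rho')\subset C$, then $\nu_i\cdot y+\rho'\le\nu_i\cdot x_0+\rho$ for $i\le m$. Multiplying by $\mu_i$ and summing, we get $\rho'\le\rho$. Hence $\diam R\le\diam C\le c\rho$.
\end{proof}

Let $D:=\diam\supp\varphi_{0,0}$. In the compact case, fix $j_*$ with $3Db^{-j_*}<\rho_0$, and use only atoms of levels $j\ge j_*$.

\begin{lem}\label{lem:part}
If $N_0$ and $c_0$ are large enough, depending only on $d$, $k$ and $\Omega$, then the following holds. For every linear combination $S$ of $n\ge1$ atoms and every $v\in\R^d$, the restriction of $S(\cdot-v)$ to $\Omega$ belongs to $\cC(cn,k,k-2)$.
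\end{lem}

\begin{proof}
The argument does not depend on the position of the tiling, so we take $v=0$. If $\Omega=\R^d$, choose $j_*$ below all levels occurring in $S$ and such that $\supp S\subset b^{-j_*}\triangle_0$, and replace $\Omega$ by this simplex. In both cases at most $c$ tiles of level $j_*$ meet $\Omega$. We regard them as the roots of trees, whose nodes are tiles labeled with their levels. Each node has at most $c$ children.

Mark the roots. Mark also every node on which an atom of $S$ of the same level does not vanish identically. Let $\cT$ be the closure of the set of marked nodes under taking least common ancestors. Then $\#\cT\le cn$.

Let $C$ be a child of a node from $\cT$. If the subtree with root $C$ contains no node of $\cT$, we keep the set $C$. Otherwise it contains a unique highest node $C'\in\cT$, possibly $C$ itself, and we keep the set $C\setminus C'$. Up to boundaries, the sets we keep form a partition of the roots into at most $cn$ parts. On each part, $S$ is a single polynomial. Indeed, atoms of level at most that of $C$ are polynomials on $C$, and the finer atoms of $S$ vanish almost everywhere on the part.

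Let $\triangle$ be one of the simplices of $\Omega$. It remains to subdivide $\triangle\cap(C\setminus C')$. Take a homothetic copy $T\supset C'$ of $T_0$ with $\diam T\le c\diam C'$. Write $T=H_0\cap\dots\cap H_d$ with closed half-spaces $H_i$, and let $H_i^-$ be the opposite closed half-spaces. Up to boundaries, $\triangle\cap(C\setminus C')$ is the disjoint union of the sets
\[
C\cap\triangle\cap H_0\cap\dots\cap H_{i-1}\cap H_i^-,\quad0\le i\le d,\qquad\text{and}\qquad C''\cap\triangle\cap T,
\]
where $C''\subset C$ runs over the tiles, other than $C'$, of the same level as $C'$. At most $c$ of these sets have nonempty interior. They, and the sets $C\cap\triangle$, have at most $2\#W+2d+2$ facets, and Lemma~\ref{lem:fat} bounds their eccentricity. Finally, $S\in C^{k-2}$ by (i).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Jackson}}
Let $f\in\Bs$. The level $j$ runs over $j\ge j_*$ in the compact case and over $\Z$ otherwise. Let $\Gamma_j$ be the set of all $m$ for which $\supp\varphi_{j,m}$ meets $\Omega$. For $m\in\Gamma_j$ choose $x_{j,m}\in\Omega\cap\supp\varphi_{j,m}$ and put
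\[
G_{j,m}:=\Omega\cap B(x_{j,m},3Db^{-j}),\qquad E_{j,m}:=E(f,G_{j,m}).
\]
Let $P_{j,m}\in\Pi_k$ attain $E_{j,m}$. By Lemma~\ref{lem:W},
\begin{equation}\label{Ejm}
\sum_j\sum_{m\in\Gamma_j}b^{js\tau}E_{j,m}^\tau\le c|f|_{\Bs}^\tau.
\end{equation}
Define $f_j:=\sum_{m\in\Gamma_j}\chi_{j,m}(P_{j,m})\varphi_{j,m}$.

On $\Omega$ we have
\[
f_j-P_{j,m}=\sum_{m'\in\Gamma_j}\chi_{j,m'}(P_{j,m'}-P_{j,m})\varphi_{j,m'}.
\]
If the supports of $\varphi_{j,m}$ and $\varphi_{j,m'}$ meet, then $G_{j,m}\cap G_{j,m'}$ contains $\Omega\cap B(x_{j,m},Db^{-j})$. So by \eqref{chi} and \eqref{Remez}, the corresponding coefficient is at most $cb^{jd/\tau}(E_{j,m}+E_{j,m'})$ in absolute value. Hence $\|f-f_j\|_\tau^\tau\le c\sum_mE_{j,m}^\tau$. By \eqref{Ejm}, $f_j\to f$ almost everywhere as $j\to\infty$. If $\Omega=\R^d$, we also have $\|f_j\|_\infty\le cb^{jd/p}\|f\|_p\to0$ as $j\to-\infty$.

Let $m'\in\Gamma_{j+1}$ and $a_{m'-bm}\ne0$. Then $\supp\varphi_{j+1,m'}\subset\supp\varphi_{j,m}$, because all terms in (iii) are nonnegative. Thus $m\in\Gamma_j$ and $G_{j+1,m'}\subset G_{j,m}$. By Lemma~\ref{lem:sum}, on $\Omega$ we have $f_{j+1}-f_j=\sum_{m'\in\Gamma_{j+1}}c_{j+1,m'}\varphi_{j+1,m'}$ with
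\[
c_{j+1,m'}=\sum_ma_{m'-bm}\,\chi_{j,m}(P_{j+1,m'}-P_{j,m}).
\]
By \eqref{chi} and \eqref{Remez}, $|c_{j+1,m'}|\le cb^{jd/\tau}\sum_{m:\,a_{m'-bm}\ne0}E_{j,m}$. Let $\theta_1\ge\theta_2\ge\dots$ be the numbers $b^{-jd/p}|c_{j,m}|$ in decreasing order. Then \eqref{Ejm} gives
\begin{equation}\label{theta}
\sum_\nu\theta_\nu^\tau\le c|f|_{\Bs}^\tau.
\end{equation}

For any finite set $F$ of indices,
\begin{equation}\label{Tem}
\Big\|\sum_{(j,m)\in F}b^{jd/p}\varphi_{j,m}\Big\|_p\le c(\#F)^{1/p}.
\end{equation}
Indeed, at each point the sum is dominated by a geometric series. So its $p$th power is at most $c\sum_Fb^{jd}\ONE_{\supp\varphi_{j,m}}$, which has integral at most $c\#F$.

Let $g_l$ be the sum of those terms $|c_{j,m}|\varphi_{j,m}$ that correspond to $\theta_\nu$ with $\nu\ge2^l$. With $\mu:=\min\{p,1\}$, \eqref{Tem} gives $\|g_l\|_p^\mu\le c\sum_{i\ge l}(2^{i/p}\theta_{2^i})^\mu$. By the discrete Hardy inequality and \eqref{theta},
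\begin{equation}\label{tails}
\sum_{l\ge0}\big(2^{ls/d}\|g_l\|_p\big)^\tau\le c\sum_{i\ge0}2^i\theta_{2^i}^\tau\le c|f|_{\Bs}^\tau.
\end{equation}
In particular, $\sum c_{j,m}\varphi_{j,m}$ converges absolutely almost everywhere. Its sum is $f-f_{j_*}$ in the compact case and $f$ otherwise. Keep the terms with $\nu<2^l$, and in the compact case add $f_{j_*}$, which involves at most $c$ atoms. By Lemma~\ref{lem:part}, the result lies in $\cC(c2^l,k,k-2)\subset\cS(c2^l)$. Its distance from $f$ is at most $\|g_l\|_p$. The theorem follows from \eqref{tails} and the monotonicity of $\sigma_n(f)$. \qed

\section{The critical rate}\label{sec:sharp}

In this section we use the atoms of \S\ref{sec:Jackson} with $r+2$ in place of $k$. They are $C^r$ splines of degree $r+1$. By Lemma~\ref{lem:part}, every translate of a combination of $n$ atoms lies in $\cS(cn)$.

\subsection{Two nearby singular hyperplanes}
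The atom $\psi:=\varphi_{0,0}$ is not a polynomial. So it is given by different polynomials on some two tiles with a common facet. In a ball $B_0$ centered at a point $z$ inside this facet,
\begin{equation}\label{kink}
\psi=P+\gamma\,t_+^{r+1},\qquad t:=\nu\cdot(x-z),
\end{equation}
where $P\in\Pi_k$, $\gamma\ne0$, and $\nu$ is a unit normal to the facet. Here $t_+^0$ is the Heaviside function. Fix $v_0\in Y^{-1}\Z^d$ with $\nu\cdot v_0>0$.

\begin{lem}\label{lem:test}
For all small $\delta>0$ there are at least $c\delta^{-(d-1)}$ disjoint cubes $U\subset B_0$ with the following property. Let $S$ be given by polynomials from $\Pi_k$ on finitely many cells that have disjoint interiors and cover $U$. If none of these cells is contained in $U$, then
\[
\|\psi-\psi(\cdot-\delta v_0)-S\|_{L^p(U)}\ge c\delta^{(d-1)/\tau_*}.
\]
\end{lem}

\begin{proof}
Put $u:=\psi-\psi(\cdot-\delta v_0)$, $\delta':=\delta\,\nu\cdot v_0$ and $a:=2\cdot4^{d-1}/\kappa$. In $\frac12B_0$ choose $c\delta^{-(d-1)}$ disjoint cubes of side $4a\delta'$, centered on the hyperplane $t=0$ and with a face parallel to it. Fix one of them. Choose orthogonal coordinates, with unit of length $\delta'$, in which $U=[-2a,2a]^d$ and $t=\delta'x_1$. On the parts $x_1<0$, $0<x_1<1$ and $x_1>1$ of $U$, the function $u$ equals polynomials $P_-$, $P_0$ and $P_+$. By \eqref{kink},
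\[
P_0-P_-=\gamma(\delta'x_1)^{r+1},\qquad P_0-P_+=\gamma\big(\delta'(x_1-1)\big)^{r+1}.
\]

A cell $R$ that meets $[0,1]^d$ is not contained in $U$, so it has diameter greater than $a$. Hence $|R\cap U|\ge\kappa a^d$, and there are at most $4^d/\kappa$ such cells. One of them satisfies $|R\cap[0,1]^d|\ge\kappa4^{-d}$. The slab $U\cap\{0<x_1<1\}$ has measure $(4a)^{d-1}=\kappa a^d/2$. So this cell also meets $U\cap\{x_1<0\}$ or $U\cap\{x_1>1\}$ in a set of measure at least $\kappa a^d/4$. For the corresponding sign, \eqref{Remez} gives
\[
|\gamma|(\delta')^{r+1}\le\|P_0-P_R\|_{L^\infty(U)}+\|P_R-P_\pm\|_{L^\infty(U)}\le c\|u-S\|_{L^p(U)}.
\]
Returning to the original unit of length produces the factor $\delta^{d/p}$. Finally, $r+1+d/p=(d-1)/\tau_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
(a) Let $(a_i)_{i\ge1}\in\ell^p$ be positive and decreasing, and let $(n_i)_{i\ge1}$ be arbitrary positive integers. We construct $f,g\in L^p(\Omega)$ such that
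\begin{equation}\label{upper}
\sigma_{cn}(f)+\sigma_{cn}(-g)\le c\Big(\sum_{i>n}a_i^p\Big)^{1/p},\qquad n\ge1,
\end{equation}
and such that for every finite set $F$ of indices, with $n_F:=\sum_{i\in F}n_i$,
\begin{equation}\label{lower}
\sigma_n(f-g)\ge c\,n_F^{1/p}\min_{i\in F}a_in_i^{-1/\tau_*},\qquad n\le n_F/(2N_1).
\end{equation}

For levels $j_1<j_2<\cdots$ put $\delta_i:=\sum_{l>i}b^{j_i-j_l}$. This number lies between $b^{j_i-j_{i+1}}$ and $2b^{j_i-j_{i+1}}$. We can therefore choose the gaps $j_{i+1}-j_i$ so that $\delta_i^{-(d-1)}\sim n_i$ and Lemma~\ref{lem:test} provides at least $n_i$ cubes for $\delta=\delta_i$. Take disjoint balls $B_i\subset\Omega^\circ$ of radii $c2^{-i}$. If $j_1$ is large, there are $m_i\in\Z^d$ such that the functions
\[
\psi_i:=b^{j_id/p}\varphi_{j_i,m_i},\qquad\tilde\psi_i:=\psi_i(\cdot-b^{-j_i}\delta_iv_0)
\]
are supported in $B_i$, and the corresponding copy of $B_0$ also lies in $B_i$. Put
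\[
f:=\sum_ia_i\psi_i,\qquad g:=\sum_ia_i\tilde\psi_i.
\]

Let $v:=\sum_lb^{-j_l}v_0$. Since $v-b^{-j_i}\delta_iv_0\in b^{-j_i}Y^{-1}\Z^d$, each $\tilde\psi_i$ is a multiple of an atom translated by the same vector $v$. So the $n$th partial sums of $f$ and $-g$ lie in $\cS(cn)$, which gives \eqref{upper}. Lemma~\ref{lem:test} is invariant under translations and $L^p$-normalized dilations. It therefore gives $n_F$ disjoint cubes, $n_i$ of them in $B_i$ for each $i\in F$. If $S\in\cS(n)$ and $n\le n_F/(2N_1)$, at least half of these cubes contain no cell of $S$. This gives \eqref{lower}.

We now choose the two sequences.

\smallskip
{\em Case 1: $\alpha>\alpha_*$.}
Take $a_i=2^{-i}$ and $n_i=2^{i^2}$. By \eqref{upper}, $f,-g\in A^\alpha_q$ for every $q$. For large $i$, \eqref{lower} with $F=\{i\}$ and $n=\lfloor n_i/(2N_1)\rfloor$ gives $n^\alpha\sigma_n(f-g)\ge c2^{-i}n_i^{\alpha-\alpha_*}$, which is unbounded. So $f-g\notin A^\alpha_q$.

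\smallskip
{\em Case 2: $\alpha=\alpha_*$ and $q<\tau_*$.}
Take $a_i=i^{-1/q}$ and $n_i=2^i$. The right side of \eqref{upper} is $O(n^{1/p-1/q})$, and $1/q-1/p>\alpha_*$. So $f,-g\in A^{\alpha_*}_q$. For $n=\lfloor2^i/(2N_1)\rfloor$ and large $i$, \eqref{lower} gives $n^{\alpha_*}\sigma_n(f-g)\ge ca_i$. Since $\sum_ia_i^q=\infty$, we get $f-g\notin A^{\alpha_*}_q$.

\smallskip
{\em Case 3: $\alpha=\alpha_*$ and $q>\tau_*$.}
Take $a_i=(i\log(i+1))^{-1/\tau_*}$. The right side of \eqref{upper} is $O(n^{-\alpha_*}(\log n)^{-1/\tau_*})$, so $f,-g\in A^{\alpha_*}_q$. Split the indices into consecutive finite blocks $F_l$ with $\sum_{i\in F_l}a_i^{\tau_*}\ge l$. Put $t_l:=\min_{i\in F_l}a_i$, and $n_i:=\lceil(a_i/t_l)^{\tau_*}\rceil$ for $i\in F_l$. Then $a_in_i^{-1/\tau_*}\ge ct_l$ for $i\in F_l$, and $n_{F_l}\ge lt_l^{-\tau_*}$. For $n=\lfloor n_{F_l}/(2N_1)\rfloor$ and large $l$, \eqref{lower} gives
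\[
n^{\alpha_*}\sigma_n(f-g)\ge c\,n_{F_l}^{1/\tau_*}t_l\ge c\,l^{1/\tau_*}.
\]
So $f-g\notin A^{\alpha_*}_\infty$, and this set contains $A^{\alpha_*}_q$.

\smallskip
(b) The function $\psi_1$ belongs to $\cS(n)$ for large $n$. For large $j$, there are at least $c2^{j(d-1)}$ cubes $Q\in\cD_j$ such that $Q^*$ contains a ball of radius $2^{-j}$, centered on the singular hyperplane, in which the rescaled form of \eqref{kink} holds. By scaling, these cubes satisfy $e_Q(\psi_1)\ge c2^{-j(r+1+d/p)}$. Hence, for every $s>0$,
\begin{equation}\label{psi}
e^*_n(\psi_1)\ge cn^{-1/\tau_*}\qquad\text{for large }n.
\end{equation}
If $s/d\ge\alpha_*$, then $\tau\le\tau_*$. So $e(\psi_1)\notin\ell^\tau$, and $\psi_1\notin\Bs$ by \eqref{equiv}.

\smallskip
(c) Interpolation spaces are linear, so by (a) only the case $\alpha=\alpha_*$, $q=\tau_*$ remains. For $g\in\Bs$, \eqref{weak} and \eqref{equiv} give
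\[
e^*_{2n}(\psi_1)\le c\big(n^{-1/p}\|\psi_1-g\|_p+n^{-1/\tau}|g|_{\Bs}\big).
\]
By \eqref{psi}, $K(\psi_1,n^{-s/d})\ge cn^{-\alpha_*}$ for large $n$. Thus $\psi_1\notin(L^p,\Bs)_{d\alpha_*/s,\tau_*}$, whereas $\psi_1\in A^{\alpha_*}_{\tau_*}$. \qed

\end{document}
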